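\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{thm:elliptic}}
\newtheorem*{introB}{Theorem \ref{thm:symplectic}}
\newtheorem*{introC}{Theorem \ref{thm:covers}}
\newtheorem*{introD}{Theorem \ref{thm:knots}}
\newtheorem*{introE}{Theorem \ref{thm:nuclei}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\mg}{mg}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\re}{Re}

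\title{The multisection genus of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Islambouli and Naylor constructed genus three multisections of the elliptic surfaces $E(n)_{p,q}$. We prove that the multisection genus of these manifolds is exactly three whenever $n\geq 2$. More generally, a symplectic 4-manifold with a genus two multisection has $b^+=1$ and cyclic fundamental group of odd order. We then show that genus three is attained well outside the elliptic range: by every double cover of a toric surface which is branched along a smooth ample curve and has $p_g>0$, and by infinitely many non-symplectic homotopy $K3$ surfaces. For manifolds with boundary, infinite exotic families occur already in genus two.
\end{abstract}

\maketitle

\section{Introduction}

A multisection cuts a smooth 4-manifold into 1-handlebodies which are arranged cyclically around a common surface. These decompositions were introduced by Islambouli and Naylor \cite{IN24}, and extend the trisections of Gay and Kirby \cite{GK16}. Since the number of pieces is unrestricted, the least possible genus of the surface, called the \emph{multisection genus} $\mg(X)$, need not grow with $b_2(X)$. The main family of examples in \cite{IN24} illustrates this well: the elliptic surfaces satisfy $\mg(E(n)_{p,q})\leq 3$, and so genus three already contains infinitely many infinite exotic families.

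Lower bounds have been harder to come by. Islambouli, Karimi, Lambert-Cole, and Meier \cite{IKLM22} showed that genus one accounts only for $S^1\times S^3$ and the connected sums of $\CP^2$, $\overline{\CP}{}^2$, and $S^2\times S^2$. They point out that little is known in genus two, and this is the one genus left undecided in their discussion of efficient multisections of the $K3$ surface. In this paper we close the gap between two and three for all of the surfaces $E(n)_{p,q}$ with $b^+>1$.

\begin{introA}
Let $n,p,q\geq 1$. If $n\geq 2$, or if $p$ and $q$ are both even, then $\mg(E(n)_{p,q})=3$.
\end{introA}

\noindent We do not settle the remaining Dolgachev surfaces, whose multisection genus is either two or three (see Question \ref{q:dolgachev}). The lower bound comes from a general restriction on genus two multisections.

\begin{introB}
If $X$ is a closed symplectic 4-manifold with $\mg(X)\leq 2$, then $b^+(X)=1$ and $\pi_1(X)$ is cyclic of odd order.
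\end{introB}

The proof combines two known tools. A genus two multisection exhibits $X$ as a double branched cover of $S^4$ \cite{MZ17,IKLM22}, and the Seiberg--Witten invariants of a manifold with an involution can be localized to the Real solutions \cite{TW09,Bar25}. To control the fundamental group, we observe that the first property passes to double covers of $X$.

One might expect the genus three examples of \cite{IN24} to be special to elliptic surfaces, since they are built from Heegaard splittings of torus bundles. Indeed, the known trisections and 4-sections of other complex surfaces \cite{LM18,IKLM22} have genus which grows with $b_2$. We show that a single extra handle on the central surface can be reused to absorb any number of singularities of a map to the disk. Applying this to the amoeba of a Harnack curve gives the following.

\begin{introC}
Let $X$ be a double cover of a smooth projective toric surface, branched along a smooth ample curve. Then $\mg(X)\leq 3$, with equality if $p_g(X)>0$.
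\end{introC}

\noindent For example, the double covers of $\CP^1\times\CP^1$ branched in bidegree $(2a,2b)$, with $a,b\geq 3$, are minimal surfaces of general type with $c_1^2=4(a-2)(b-2)$, and all of them have multisection genus three. The same method applies to the knot surgery manifolds of Fintushel and Stern \cite{FS98}.

\begin{introD}
If $K$ is a knot of tunnel number one, then $\mg(E(1)_K)\leq 3$. If $K$ is a 2-bridge knot, then $\mg(E(2)_K)=3$. In particular, the $K3$ surface has infinitely many non-symplectic smooth structures of multisection genus three.
\end{introD}

Finally, if we allow boundary, then the genus in the exotic families of \cite{IN24} can be lowered. Let $N(n)_p$ be the result of a logarithmic transform of multiplicity $p$ on Gompf's nucleus $N(n)\subset E(n)$.

\begin{introE}
For $n\geq 2$ and $p\geq 1$, we have $\mg(N(n)_p)=2$. Thus infinitely many compact, simply connected topological 4-manifolds with boundary each carry infinitely many smooth structures of multisection genus two.
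\end{introE}

\section{Definitions and handle attachments}

All manifolds are smooth, compact, and oriented, except that branch surfaces may be non-orientable. By a \emph{1-handlebody} we mean $\natural^k S^1\times B^3$ for some $k\geq0$, and by a \emph{handlebody} we mean its 3-dimensional analogue. We use the definition of \cite{IN24}, together with its version for manifolds with boundary (see also \cite{IS23}).

\begin{definition}
A \emph{multisection} of genus $g$ of a closed, connected 4-manifold $X$ is a decomposition $X=X_1\cup\dots\cup X_r$, with indices taken mod $r$, such that:
\begin{enumerate}
\item each \emph{sector} $X_i$ is a 1-handlebody $\natural^{k_i}S^1\times B^3$;
\item the intersections $H_i=X_i\cap X_{i+1}$ are handlebodies with a common boundary $\Sigma$ of genus $g$, and non-adjacent sectors meet exactly in $\Sigma$;
\item $\partial X_i=H_{i-1}\cup_\Sigma H_i$.
\end{enumerate}
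A multisection of a 4-manifold $W$ with connected boundary is defined in the same way, but with the sectors ordered linearly. In this case there are handlebodies $H_0,\dots,H_r$, and $\partial W=H_0\cup_\Sigma H_r$. In both cases $\mg$ denotes the least genus of a multisection.
\end{definition}

The map $\pi_1(\Sigma)\to\pi_1(X)$ is onto, and in the closed case $\chi(X)=2-2g+\sum(g-k_i)$. The genus can always be increased by a stabilization \cite[Section 4]{IN24}.

We will build multisections one handle at a time, keeping track only of a Heegaard surface in the boundary.

\begin{definition}
A Heegaard surface $S\subset\partial W$ is \emph{realizable} for $W$ if it is the central surface of a multisection of $W$. A knot $k$ in a handlebody $H$ is a \emph{core} if $H=H'\natural V$, where $V$ is a solid torus with core circle $k$.
\end{definition}

Realizability depends only on the isotopy class of $S$. If $W$ is a 1-handlebody, then every Heegaard surface is realizable, using one sector. If $S$ is realizable for $W$, and $X$ is obtained by capping off $W$ with a 1-handlebody, then $S$ is the central surface of a multisection of $X$. The next lemma is the basic step in \cite[Section 3]{IN24}.

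\begin{lemma}\label{lem:core}
Let $S$ be realizable for $W$, and let $k$ be a core of one of the two handlebodies bounded by $S$. If $W'$ is obtained by attaching a 2-handle along $k$, with any framing, then $S$ is realizable for $W'$. The belt circle of the handle is a core of the new handlebody.
\end{lemma}

\begin{proof}
Let $H=H'\natural V$ be the handlebody containing $k$. The 2-handle cancels one of the 1-handles of $H\times I$, so their union is a 1-handlebody, which we add as a new first or last sector. Surgery on $k$ replaces $V$ by a solid torus whose core is the belt circle.
\end{proof}

\section{Genus two multisections}

In this section, we obstruct the existence of genus two multisections, and compute the multisection genus of the elliptic surfaces.

\subsection{Branched covers}

The first assertion of the next lemma is known; see \cite{MZ17} for trisections and \cite{IKLM22} in general. We recall the argument because the second assertion depends on it.

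\begin{lemma}\label{lem:branched}
Let $X$ be closed, with $\mg(X)\leq 2$. Then $X$ is a double cover of $S^4$ branched along a smooth surface. The same is true of every connected double cover of $X$.
\end{lemma}

\begin{proof}
Choose a multisection of genus two. The hyperelliptic involution of $\Sigma$ has quotient a sphere with six branch points. It extends over each $H_i$, with quotient a ball containing a trivial 3-strand tangle $T_i$. The Heegaard splitting of $\partial X_i$ is standard \cite{Wal68}, so $T_{i-1}\cup T_i$ is an unlink by \cite{BH75}. Fill in each of these unlinks with trivial disks in a 4-ball. The balls form a genus zero multisection, hence a copy of $S^4$, and the disks form a closed surface $F$. The double cover of $S^4$ branched along $F$ has a multisection with the handlebodies $H_i$, and so it is $X$ by \cite{LP72}.

Now let $\widetilde X$ be the double cover given by a nonzero class $\eta\in H^1(X;\Z/2)$. The restriction of $\eta$ to $\Sigma$ is nonzero and determines $\eta$. The fifteen nonzero classes in $H^1(\Sigma;\Z/2)$ correspond to the pairs of branch points: the pair $P$ gives the cover of $\Sigma$ induced by the double cover of $S^2$ branched over $P$. On the curve lying over an arc with endpoints $Q$, this class takes the value $|P\cap Q|$ mod 2. Each strand of $T_i$ is parallel to such an arc, and the curve over that arc bounds a disk in $H_i$. Therefore the pair $P$ corresponding to $\eta$ is the boundary of a single strand in every $T_i$.

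These strands, together with one disk from each 4-ball, make up a component $F_1$ of $F$. The double cover $S'$ of $S^4$ branched along $F_1$ has a genus zero multisection, so $S'\cong S^4$. Consider the $(\Z/2)^2$-cover of $S^4$ in which the meridians of $F_1$ and of $F- F_1$ are sent to the two generators. It is an unbranched double cover of $X$ which restricts to $\eta$ on $\Sigma$, so it is $\widetilde X$. It is also the double cover of $S'$ branched along the preimage of $F- F_1$.
\end{proof}

\subsection{Seiberg--Witten invariants}

Write $\chi_h=(\chi+\sigma)/4=(1-b_1+b^+)/2$. Suppose that $b^+(X)\geq2$, and let $c\in H^2(X;\R)$ satisfy $c^2=2\chi+3\sigma$. We let $\sw(c)\in\Z/2$ be the sum of the invariants $\SW(\mathfrak s)$ over the spin$^c$ structures whose first Chern class is $c$ in real cohomology. The condition on $c^2$ says that the moduli spaces have expected dimension zero.

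If $(X,\omega)$ is symplectic, with canonical spin$^c$ structure $\mathfrak s_\omega$, then Taubes \cite{Tau94,Tau95} showed that $\SW(\mathfrak s_\omega)=\pm1$, and that $\SW(\mathfrak s_\omega\otimes E)=0$ for every nontrivial line bundle $E$ with $c_1(E)\cdot[\omega]=0$. Hence
\begin{equation}\label{eq:taubes}
\sw(c_1(\mathfrak s_\omega))=1.
\end{equation}

When $b_1=0$, the following proposition is a consequence of Baraglia's localization formula \cite{Bar25}. We also need the case $b_1>0$, so we give the direct argument.

\begin{proposition}\label{prop:even}
Let $X$ be a double cover of $S^4$ branched along a smooth surface, and suppose that $\chi_h(X)\geq 2$. Then $\sw(c)=0$ whenever $c^2=2\chi+3\sigma$.
\end{proposition}

\begin{proof}
Note that $b^+\geq3$. The covering involution $\iota$ acts by $-1$ on $H^1(X;\R)$ and $H^2(X;\R)$, since the invariant classes come from $S^4$. Thus $\mathfrak s\mapsto\overline{\iota^*\mathfrak s}$ is an involution on the set of spin$^c$ structures with Chern class $c$, and it preserves $\SW$ mod 2. It is enough to show that $\SW(\mathfrak s)$ is even when $\overline{\iota^*\mathfrak s}\cong\mathfrak s$.

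Choose an $\iota$-invariant metric, and perturb the equations by an imaginary self-dual form $\zeta$ with $\iota^*\zeta=-\zeta$. Every harmonic self-dual form is anti-invariant, so for a generic such $\zeta$ there are no reducible solutions. Pullback by $\iota$, followed by charge conjugation, is an involution $j$ on the space of irreducible configurations modulo gauge. The Seiberg--Witten section is $j$-equivariant, so $j$ preserves the compact moduli space $\mathcal M$.

Suppose that $j$ fixes the class of a solution. Then some antilinear lift $J$ of $\iota$ to the spinor bundles fixes that solution. Since $J^2$ is a gauge transformation fixing an irreducible configuration, $J^2=1$. In other words, we have a solution of the Real Seiberg--Witten equations for $J$. The deformation complex for these equations is the $J$-invariant part of the usual one. The Dirac operator has complex index $(c^2-\sigma)/8=\chi_h$, so its invariant part has real index $\chi_h$. On imaginary forms $J$ acts by $-\iota^*$, so the forms contribute $b_1-b^+=1-2\chi_h$. The Real moduli space therefore has expected dimension
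\[
\chi_h+(1-2\chi_h)=1-\chi_h<0.
\]
For generic anti-invariant $\zeta$, the irreducible Real solutions are cut out transversely \cite{TW09}, \cite[Section 3]{Bar25}. There are only countably many lifts $J$ up to gauge, so for generic $\zeta$ the involution $j$ has no fixed points on $\mathcal M$.

It follows that $j$ acts freely on an invariant neighborhood $\mathcal U$ of $\mathcal M$ in the configuration space. The Seiberg--Witten section descends to $\mathcal U/j$, where a small finite rank perturbation makes it transverse. Pulling this perturbation back to $\mathcal U$, we compute $\SW(\mathfrak s)$ mod 2 by counting a finite set with a free involution.
\end{proof}

\begin{theorem}\label{thm:symplectic}
If $X$ is a closed symplectic 4-manifold with $\mg(X)\leq 2$, then $b^+(X)=1$ and $\pi_1(X)$ is cyclic of odd order.
\end{theorem}

\begin{proof}
Choose a multisection of genus two. Each sector contains $\Sigma$, so its fundamental group surjects onto $\pi_1(X)$. If every $k_i$ is $2$, then $\chi(X)=-2$ and $b_1\leq2$, which forces $b_2=0$. This is impossible for a symplectic manifold. Hence some $k_i$ is at most $1$, and $\pi_1(X)$ is cyclic.

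Since $b_1\leq 1\leq b^+$, the integer $\chi_h(X)$ is positive. If it were at least two, then Lemma \ref{lem:branched} and Proposition \ref{prop:even} would contradict \eqref{eq:taubes}. So $\chi_h(X)=1$. A connected double cover of $X$ would be symplectic with $\chi_h=2$, and would give the same contradiction. Therefore $\pi_1(X)$ is finite of odd order. In particular $b_1=0$, and so $b^+=1$.
\end{proof}

\begin{remark}\label{rem:spin}
For spin manifolds there is also a classical obstruction. If $X$ is simply connected and spin, then the fixed set of an orientation preserving involution is orientable \cite{Edm81}. An orientable surface in $S^4$ has normal Euler number zero, so its double branched cover has signature zero. Thus $\mg(X)\geq3$ whenever $\sigma(X)\neq0$.
\end{remark}

\subsection{The multisection genus of \texorpdfstring{$E(n)_{p,q}$}{E(n)p,q}}

Recall that $E(n)_{p,q}$ is obtained from $E(n)$ by logarithmic transforms of multiplicities $p$ and $q$. It is a K\"ahler surface with $b^+=2n-1$ and fundamental group $\Z/\gcd(p,q)$; see \cite{GS99}.

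\begin{theorem}\label{thm:elliptic}
Let $n,p,q\geq 1$. If $n\geq 2$, or if $p$ and $q$ are both even, then $\mg(E(n)_{p,q})=3$.
\end{theorem}

\begin{proof}
A genus three multisection is constructed in \cite[Section 7]{IN24}. Under our hypotheses either $b^+\geq3$ or the fundamental group has even order, so Theorem \ref{thm:symplectic} rules out a smaller genus.
\end{proof}

If $n=1$ and one of the multiplicities is $1$, then the surface is rational and has multisection genus one. This leaves the following case, in which genus one is excluded by \cite{IKLM22}.

\begin{question}\label{q:dolgachev}
Let $p,q\geq2$, with $\gcd(p,q)$ odd. Is $\mg(E(1)_{p,q})$ equal to two or to three?
\end{question}

Our method cannot decide this, because for odd $q$ the surfaces $E(1)_{2,q}$ are double branched covers of $S^4$ \cite{FKV88}. On the other hand, Theorem \ref{thm:elliptic} shows that no genus two construction can work for all pairs $(p,q)$.

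\section{Multisections from maps to the disk}

In this section, we show how to turn certain maps to the disk into multisections. In \cite[Section 8]{IN24}, each Lefschetz singularity is removed by a wrinkling move which increases the genus. Here the genus will increase only once.

\subsection{Reusing a stabilization}

\begin{definition}
Let $H$ be a handlebody, let $c$ be a simple closed curve on a parallel copy of $\partial H$ inside $H$, and let $\lambda$ be its surface framing. A \emph{twisting attachment} along $c$ consists of either:
\begin{enumerate}
\item one 2-handle attached along $c$ with framing $\lambda\pm1$; or
\item a 2-handle attached along $c$ with framing $\lambda$, followed by a 2-handle attached along its belt circle with any framing.
\end{enumerate}
\end{definition}

In both cases, the effect on $H$ is a Dehn surgery on $c$ along a slope which meets $\lambda$ once. The 3-dimensional part of the next lemma is familiar from the study of Heegaard splittings of Dehn fillings; see, for instance, \cite{MSe07}.

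\begin{lemma}\label{lem:spare}
Let $\partial W=G\cup_S H$ be a Heegaard splitting whose stabilization is realizable for $W$. Let $W'$ be obtained from $W$ by a twisting attachment in $H$. Then $S$ is a Heegaard surface for $\partial W'$, and its stabilization is realizable for $W'$.
\end{lemma}

\begin{proof}
Let $V$ be a tubular neighborhood of $c$. Let $A\subset H$ be the vertical annulus joining $S$ to a curve of slope $\lambda$ on $\partial V$, and let $t$ be a spanning arc of $A$. Set
\[
G^+=G\cup\nu(t)\cup V,\qquad S^+=\partial G^+.
\]
Then $G^+$ is a handlebody, and $c$ is a core of it. The disk $D=A-\nu(t)$ lies in the complement of $G^+$, and meets a meridian disk of $V$ once. Moreover, $G^+\cup\nu(D)=G\cup\nu(A)\cup V$ is the union of $G$ and a solid torus along a longitudinal annulus, and so is isotopic to $G$. Thus $S^+$ is the stabilization of $S$, and is realizable for $W$.

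By one or two applications of Lemma \ref{lem:core}, $S^+$ is realizable for $W'$. In $\partial W'$, the solid torus $V$ has been replaced by a solid torus $V'$, and $\lambda$ is a longitude of $V'$ as well. Hence $D$ meets a meridian disk of $V'$ once. Destabilizing $S^+$ along $D$ produces the boundary of $G\cup\nu(A)\cup V'$, which is again isotopic to $S$.
\end{proof}

\begin{proposition}\label{prop:sectors}
Let $X=X_1\cup\dots\cup X_r$ satisfy conditions (2) and (3) in the definition of a genus $g$ multisection. Suppose that $X_1$ and $X_r$ are 1-handlebodies, and that each of the other $X_i$ is obtained from $H_{i-1}\times I$ either by successively attaching 2-handles along cores (possibly none), or by a twisting attachment. Then $X$ has a multisection of genus $g+1$, with two of its sectors diffeomorphic to $X_1$ and $X_r$.
\end{proposition}

\begin{proof}
For $i<r$, let $W_i=X_1\cup\dots\cup X_i$, so that $\partial W_i=H_0\cup_\Sigma H_i$. We claim that the stabilization of $\Sigma$ is realizable for $W_i$. This holds for the 1-handlebody $W_1$. A core remains a core after stabilizing in a small ball, so the inductive step follows from Lemma \ref{lem:core} in the first case, and from Lemma \ref{lem:spare} in the second. Finally, cap off $W_{r-1}$ with $X_r$.
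\end{proof}

\subsection{Lefschetz singularities and holes}

Let $f\colon X\to\Delta$ be a smooth map onto a disk, possibly with corners, and let $o$ be an interior regular value with connected fiber $\Sigma$. A \emph{ray system} is a submersion $\theta\colon\Delta-\{o\}\to S^1$, equal to a polar angle near $o$, whose level sets are arcs from $o$ to $\partial\Delta$. We call these arcs \emph{rays}, and the region between two rays a \emph{wedge}. The preimage of a wedge is a cobordism, relative to $\Sigma$, whose handles correspond to the critical points of $\theta\circ f$.

Recall that an \emph{indefinite fold} has the local model $(t,x,y,w)\mapsto(t,x^2+y^2-w^2)$.

\begin{definition}
A \emph{hole} of $f$ is a closed disk $O$ in the interior of $\Delta$ such that:
\begin{enumerate}
\item the critical points over $O$ form one circle of indefinite folds, which $f$ embeds as $\partial O$;
\item the fibers just inside $O$ have larger Euler characteristic than those just outside;
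\item there is a smoothly embedded sphere $Q\subset f^{-1}(O)$, with the fold circle as its equator, such that $f|_Q$ is equivalent to the orthogonal projection of a round sphere onto a disk.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:wedge}
Let $P$ be a wedge whose first ray has preimage a handlebody $H$. Suppose that $P$ contains a Lefschetz critical value, or a hole whose boundary has exactly two tangencies with the rays, both nondegenerate. Suppose that this accounts for all critical points of $\theta\circ f$ over $P$, and that the ray from $o$ to the first of them meets no earlier critical value of $f$. Then $f^{-1}(P)$ is obtained from $H\times I$ by a twisting attachment.
\end{lemma}

\begin{proof}
By the last hypothesis, the fibers just before the first critical point are parallel to $\Sigma$ in $H$. A Lefschetz singularity contributes a 2-handle attached along its vanishing cycle with framing $\lambda-1$ \cite[Section 8.2]{GS99}.

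In the case of a hole, use the local model at the first tangency, with coordinates $(t,s)$ on $\Delta$. The hole is $\{s\leq0\}$, and $\theta|_O$ has a minimum at the origin. After rescaling $\theta$, the quadratic part of $\theta\circ f$ is therefore
\[
\kappa t^2+w^2-x^2-y^2,\qquad\kappa>0.
\]
This is a critical point of index two. Its attaching circle $\{t=w=0,\ x^2+y^2=\epsilon\}$ lies in a fiber, and is framed by $\partial_w$, which is tangent to that fiber. So the first handle has framing $\lambda$. In the same way, the second tangency gives a critical point of index two.

The restriction of $\theta\circ f$ to $Q$ has only two critical points: a nondegenerate minimum at the first tangency, and a nondegenerate maximum at the second. The planes on which a form of signature $(2,2)$ is positive definite form a connected set. Hence, just above the first critical point, $Q$ meets the level set in a circle isotopic to the belt circle. Likewise, just below the second, it meets the level set in a circle isotopic to the attaching circle. The part of $Q$ between these levels is an isotopy from one circle to the other.
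\end{proof}

\section{Genus three multisections}

In this section, we apply Proposition \ref{prop:sectors}, with $g=2$, to two families of 4-manifolds.

\subsection{Double covers of toric surfaces}

Let $M$ be a smooth projective toric surface, with moment map $\mu\colon M\to\Delta$. In a toric chart $(x,y)$, the functions $|x|^2$ and $|y|^2$ are smooth coordinates on the polygon $\Delta$. Over the interior of $\Delta$, the map $\mu$ is equivalent to $(\log|x|,\log|y|)$. We follow \cite{IKLM22} in decomposing $M$ by rays in $\Delta$, but we make a different choice of branch curve.

By work of Mikhalkin \cite{Mik00} (see \cite[Theorem 1 and Sections 2 and 5]{MR01}), every ample linear system on $M$ contains a smooth real curve $C$, called a \emph{Harnack curve}, with the following properties.
\begin{enumerate}
\item $C$ meets the toric boundary transversely, away from the fixed points. All of these intersections lie on a single component of the real locus $\R C$.
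\item Over the interior of $\Delta$, the map $\mu|_C$ is at most two-to-one. Its only singularities there are folds along $\R C$, and it embeds $\R C$ as the frontier of $\mu(C)$.
\end{enumerate}

We also need to understand $C$ near $\partial\Delta$. At a point $(x_0,0)$ of the toric boundary, $C$ is a graph $x=x_0+ay^k+\cdots$, with $x_0,a\neq0$. For small $\epsilon$, this graph has $2k$ points with $|x|=|x_0|$ and $|y|=\epsilon$. By (2), we have $k=1$, and no other point of $C$ has the same image as $(x_0,0)$. The real branch through this point maps to the curve $(x(y)^2,y^2)$, which is smooth and tangent to $\partial\Delta$.

Thus $\mu$ embeds the quotient of $C$ by conjugation as a planar surface $\mathcal A\subset\Delta$, the \emph{amoeba}. Its outer boundary is a smooth Jordan curve $\Gamma$, tangent to $\partial \Delta$ at finitely many points. The remaining components of $\R C$, which we call ovals, map to the boundaries of disjoint disks $O_1,\dots,O_m$ inside $\Gamma$.

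\begin{lemma}\label{lem:holes}
Let $\pi\colon X\to M$ be a double cover branched along a Harnack curve $C$, and let $f=\mu\circ\pi$. Then $f$ is a bundle of genus two surfaces over the interior of $\mathcal A$, and each $O_j$ is a hole of $f$.
\end{lemma}

\begin{proof}
Along the ramification curve, the image of $d\pi$ is $TC$. So $f$ is a submersion over the interiors of $\mathcal A$ and of the $O_j$. Over the former, the fibers are double covers of $T^2$ branched at two points. Over the latter, they are unbranched double covers of $T^2$. These have Euler characteristic $-2$ and $0$, respectively.

Near a point of an oval, choose coordinates $u=u_1+iu_2$ and $v=v_1+iv_2$ which are real affine combinations of $\log(\pm x)$ and $\log(\pm y)$. We can arrange that $\mu$ is equivalent to $(u_1,v_1)$ and that $C=\{v=\phi(u)\}$, where $\phi$ has real coefficients and $\phi(0)=\phi'(0)=0$. Since $\mu|_C$ has a fold, $\phi''(0)\neq0$. The double cover has coordinates $(u,z)$, where $z^2=v-\phi(u)$. Using $(u_1,v_1-\phi(u_1))$ as coordinates on $\Delta$, we find that
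\[
f(u,z)=\bigl(u_1,\ \re(z^2)-\tfrac12\phi''(u_1)u_2^2+O(u_2^4)\bigr).
\]
This is an indefinite fold.

The oval lies in one quadrant of $(\R^*)^2$, where it bounds a disk which $\mu$ maps diffeomorphically onto $O_j$. This disk meets $C$ only in its boundary, so its preimage $Q$ is a sphere. In the coordinates above, $Q$ is given by $u_2=0$ and either $z\in\R$ or $z\in i\R$. So $Q$ is smooth, and $f|_Q$ has a fold along the equator, as required.
\end{proof}

\begin{theorem}\label{thm:covers}
Let $X$ be a double cover of a smooth projective toric surface, branched along a smooth ample curve. Then $\mg(X)\leq 3$, with equality if $p_g(X)>0$.
\end{theorem}

\begin{proof}
The smooth curves in a linear system are all isotopic, so we may assume that the branch curve $C$ is a Harnack curve. Choose a point $o$ in the interior of $\mathcal A$ and a ray system $\theta$ such that:
\begin{enumerate}
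\item the rays are transverse to $\Gamma$ and to the edges of $\Delta$, and each ray meets $\Gamma$ once;
\item near each vertex, $\theta$ is $\pm(|x|^2-|y|^2)$ plus a constant;
\item each $\partial O_j$ has exactly two tangencies with the rays, both nondegenerate;
\item the holes and the vertices have pairwise disjoint images under $\theta$, and no hole lies between some pair of consecutive vertices.
\end{enumerate}
To find such a system, first choose the rays near and outside $\Gamma$. Then extend them radially, after identifying the inside of $\Gamma$ with a round disk in which the $O_j$ are small round disks in suitable positions.

The critical points of $\theta\circ\mu$ are the fixed points of the torus action. The critical points of its restriction to $C$ lie over the tangencies in (3). Hence $\theta\circ f$ has critical points only over the vertices and over these tangencies. Cut $\Delta$ into wedges, each containing exactly one vertex or one hole, along rays which avoid $\Gamma\cap\partial\Delta$.

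Let $\rho$ be a ray which avoids the vertices, the holes, and $\Gamma\cap\partial\Delta$. Then $V=\mu^{-1}(\rho)$ is a solid torus. The curve $C$ meets $V$ in an arc on which the radial parameter has a single, nondegenerate, critical point. This arc is boundary parallel in the complement of the core of $V$. So $V$ is the boundary sum of a smaller solid torus $V_0$, with the same core, and a ball containing a trivial arc. The ball lifts to a ball, which is attached as a 1-handle to the one or two solid tori lying over $V_0$. Thus $f^{-1}(\rho)$ is a handlebody of genus two.

By Lemmas \ref{lem:wedge} and \ref{lem:holes}, a wedge containing a hole gives a twisting attachment. In $M$, a wedge containing a vertex gives a 2-handle attached along the core of $V$. The cover is trivial near the vertex, so $V_0$ lifts to two solid tori, and in $X$ we attach a 2-handle along the core of each. In particular, this piece of $X$ is a 4-ball. By (4), two such pieces are adjacent, and we take them to be $X_1$ and $X_r$. Proposition \ref{prop:sectors} now gives a genus three multisection of $X$.

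If $p_g(X)>0$, then $X$ is a K\"ahler surface with $b^+\geq3$, and $\mg(X)\geq 3$ by Theorem \ref{thm:symplectic}.
\end{proof}

The multisections just constructed have two sectors which are 4-balls. By \cite[Section 5]{IN24}, arbitrary connected sums of manifolds with such multisections still have genus three multisections. This lets us compute the multisection genus of the standard spin manifolds.

\begin{corollary}
For $a\geq1$ and $b\geq0$, the manifold $\#^aK3\,\#^b(S^2\times S^2)$ has multisection genus three.
\end{corollary}

\begin{proof}
The summands are the double covers of $\CP^2$ branched along a sextic and a conic, which gives the upper bound. The lower bound is Remark \ref{rem:spin}.
\end{proof}

\subsection{Knot surgery}

Let $T$ be a regular fiber of $E(n)$, and let $K\subset S^3$ be a knot. The manifold $E(n)_K$ is obtained by replacing $\nu(T)$ with $S^1\times(S^3-\nu(K))$, so that a longitude of $K$ is glued to a meridian of $T$. Fintushel and Stern \cite{FS98} showed that $E(2)_K$ is homeomorphic to $K3$, and that its Seiberg--Witten invariants are the coefficients of the Alexander polynomial $\Delta_K$. In particular, it is not symplectic unless $\Delta_K$ is monic.

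Let $E=E(1)-\nu(T)$. Every orientation preserving diffeomorphism of $\partial E$ extends over $E$ \cite[Section 8.3]{GS99}. So if $N$ is a 3-manifold bounded by tori, there is a well defined closed manifold $X(N)$ obtained by gluing a copy of $E$ to each boundary component of $S^1\times N$.

\begin{proposition}\label{prop:tunnel}
If $N$ is obtained by attaching a 2-handle to a genus two handlebody $H$ along an essential curve in $\partial H$, then $\mg(X(N))\leq3$.
\end{proposition}

\begin{proof}
Let $D_R$ be the disk of radius $R$. The one or two copies of $E$ form a Lefschetz fibration over $D_1$ with fiber $\partial N$, and we may assume that its critical values are distinct. Choose two disjoint sections coming from sections of $E(1)$, with one in each copy if there are two copies. Trivialize the fibration over $\partial D_1$ so that these sections are constant. Let $\gamma\subset N$ be the cocore arc of the 2-handle, and use this trivialization to glue in $S^1\times N$, so that the boundaries of the sections are $S^1\times\partial\gamma$. The sections and the annulus $S^1\times\gamma$ form a sphere $Q$.

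Using a Morse function on $N$ as the radius, extend the fibration to a map $f\colon X(N)\to D_4$. We arrange that $\gamma$ is the descending arc of a critical point at radius two, that there are no other critical points up to radius three, and that $S^1\times H$ lies over the remaining annulus. Over $D_3$, the map $f$ then has Lefschetz singularities and one circle of indefinite folds, and the fibers outside this circle have genus two.

We next move the fold circle off the Lefschetz critical values, which is a form of Baykur's push move \cite{Bay09}. Write $f^{-1}(D_3)=A\cup B$, where $A$ is a neighborhood of $Q$ which meets each fiber in two disks inside the fold circle, and in an annulus outside it. The piece $B$ contains the Lefschetz singularities, and a collar of $A\cap B$ in $B$ is a trivial bundle $(S^1\sqcup S^1)\times[0,1]\times D_3$. Let $\psi_s$ be an isotopy of $D_3$, starting at the identity and fixed near the boundary, such that $O=\psi_1(D_2)$ misses the Lefschetz critical values. Replace $f$ by $\psi_1\circ f$ on $A$, and interpolate across the collar by $\psi_s\circ f$. The new map is still a submersion on the collar. Now $O$ is a hole, with sphere $Q$, and over $D_3-O$ the map is a Lefschetz fibration of genus two.

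Choose a ray system centered at a regular value in $D_3-O$, which is radial outside $D_3$, has two nondegenerate tangencies with $\partial O$, and separates $O$ and the Lefschetz critical values from one another. The preimage of a ray avoiding all of these is a copy of $H$. Cut the disk into one wedge for $O$, one for each Lefschetz critical value, and two adjacent empty wedges. The result follows from Lemma \ref{lem:wedge} and Proposition \ref{prop:sectors}.
\end{proof}

\begin{theorem}\label{thm:knots}
If $K$ is a knot of tunnel number one, then $\mg(E(1)_K)\leq 3$. If $K$ is a 2-bridge knot, then $\mg(E(2)_K)=3$. In particular, the $K3$ surface has infinitely many non-symplectic smooth structures of multisection genus three.
\end{theorem}

\begin{proof}
The first statement is Proposition \ref{prop:tunnel} applied to the exterior of $K$.

For the second, let $N$ be the exterior of the connected sum of $K$ with the Hopf link. This link has tunnel number one when $K$ is a 2-bridge knot \cite{Mor94}, so $\mg(X(N))\leq3$. Now $N$ is the union of the exterior of $K$ and $S^1\times\Pi$, where $\Pi$ is a pair of pants, the circle factor is a meridian of $K$, and one component of $\partial\Pi$ is a longitude. Gluing two copies of $E$ fiberwise to $T^2\times\Pi$ produces $E(2)-\nu(T)$, and so $X(N)=E(2)_K$. Since $\Delta_K(1)=\pm1$, some Seiberg--Witten invariant of this simply connected manifold is odd. As $\chi_h=2$, Lemma \ref{lem:branched} and Proposition \ref{prop:even} show that $\mg(E(2)_K)\geq3$.

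Finally, the twist knots are 2-bridge knots, and realize infinitely many non-monic Alexander polynomials.
\end{proof}

\section{Multisections of nuclei}

In this section, we show that a single logarithmic transform can be carried out in genus two. The point is to cut along a fishtail neighborhood, whose boundary has smaller Heegaard genus than the 3-torus used in \cite{IN24}.

We recall some descriptions from \cite[Sections 8.2 and 8.3]{GS99}. The \emph{fishtail neighborhood} $\Phi$ is obtained by attaching a 2-handle to $T^2\times D^2$ along an essential circle $v\times\{\mathrm{pt}\}$, with framing $-1$ relative to the product framing. It has a Kirby diagram consisting of a Whitehead link, with one component dotted and the other $0$-framed. The nucleus $N(n)$ is obtained from $\Phi$ by attaching a $(-1)$-framed 2-handle along a meridian of the dotted component, and a $(-n)$-framed 2-handle along a meridian of the other component.

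The manifold $N(n)_p$ depends only on $n$ and $p$. It is simply connected, and up to orientation its boundary is the Brieskorn sphere $\Sigma(2,3,6n-1)$. For fixed $n\geq2$, the manifolds $N(n)_p$ with $p$ odd are homeomorphic and pairwise non-diffeomorphic \cite{Gom91,FS97}.

\begin{theorem}\label{thm:nuclei}
For $n\geq 2$ and $p\geq 1$, we have $\mg(N(n)_p)=2$. Thus infinitely many compact, simply connected topological 4-manifolds with boundary each carry infinitely many smooth structures of multisection genus two.
\end{theorem}

\begin{proof}
The Whitehead link is a 2-bridge link, so it has tunnel number one. Let $S$ be the boundary of a neighborhood of the link and a tunnel. This is a genus two Heegaard surface for $S^3$, and the link components are the cores of the two solid torus summands of one handlebody. After surgery on the dotted component, $S$ is a Heegaard surface for $\partial(S^1\times B^3)$. By Lemma \ref{lem:core}, it is realizable for $\Phi$. In $\partial\Phi$, the meridians of the two components are isotopic to the cores of the two surgery solid tori. So the remaining 2-handles of $N(n)$ are also attached along cores.

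Perform the logarithmic transform on $T^2\times D^2\subset\Phi$, using a linear gluing map which fixes the direction $v$. Such a map preserves the circle $v\times\{\mathrm{pt}\}$ and its product framing, so the resulting manifold $\Phi_p$ is diffeomorphic to $\Phi$. Hence some genus two Heegaard surface $S'$ of $\partial\Phi_p=\partial\Phi$ is realizable for $\Phi_p$.

The manifold $\partial\Phi$ is a circle bundle over the torus with Euler number $\pm1$. It is irreducible and is not a lens space, so all of its genus two Heegaard splittings are irreducible. By work of Moriah and Schultens \cite{MSc98} and of Weidmann \cite[Appendix A]{BD06}, it has only one irreducible Heegaard splitting up to isotopy. Therefore $S'$ is isotopic to $S$, and $S$ is realizable for $\Phi_p$. Two more applications of Lemma \ref{lem:core} show that $S$ is realizable for $N(n)_p$.

A smaller genus is impossible, since $\Sigma(2,3,6n-1)$ has no Heegaard splitting of genus less than two. Different values of $n$ give different boundaries, and hence different homeomorphism types.
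\end{proof}

\end{document}
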